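\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Ga}{\mathbb G_{\mathrm a}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fL}{\mathfrak L}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Span}{span}

\begin{document}

\title[Reconstruction of affine varieties]{Unipotent symmetries and the reconstruction of affine varieties from their automorphism groups}
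\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every affine spherical variety other than a torus is determined, among normal affine varieties, by its automorphism group regarded as an abstract group. Up to field automorphisms, the same holds for every normal affine variety with a faithful action of a semisimple group of rank at least $4$. If automorphism groups are regarded as ind-groups, a non-trivial action of $\SL(2)$ is enough, and two actions of the additive group with different invariants are enough to recover the birational type.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be an irreducible complex affine variety. Its automorphisms form a group $\Aut(X)$, which is often infinite-dimensional and has a natural structure of ind-group. A basic problem is to decide when $X$ can be recovered from $\Aut(X)$. Many varieties have no automorphisms at all, so the problem has been studied for varieties with a large supply of symmetries. Prominent among these are the {\em spherical} ones, i.e.\ the normal varieties with an action of a connected reductive group $G$ such that a Borel subgroup has an open orbit.

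The affine space is determined by its automorphism ind-group \cite{Kr17}, and even by the underlying abstract group \cite{CRX23}. Results of this kind are also known for toric surfaces \cite{LRU23}, for $n$-dimensional $\SL(n)$-varieties \cite{Re22}, for Danielewski surfaces \cite{LR22}, and recently for Stanley--Reisner varieties \cite{DS26}. For spherical varieties the strongest results are due to Regeta and van Santen \cite{RvS21,RvS}. They prove that $\Aut(X)$ detects sphericity and the {\em weight monoid} of $X$, unless $X$ is a torus. This solves the problem for toric varieties, and for smooth spherical varieties among smooth varieties. In general, however, an affine spherical variety depends on a second invariant, its set of {\em spherical roots}, and to our knowledge the general case has remained open.

Our first result settles it: if $X$ is an affine spherical variety different from a torus, then any normal affine variety whose automorphism group is abstractly isomorphic to $\Aut(X)$ is isomorphic to $X$ (see Theorem~\ref{thm:spherical}).

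We also show that sphericity can be dropped altogether. Up to automorphisms of $\CC$, the abstract group $\Aut(X)$ determines every normal affine variety $X$ with a faithful action of a semisimple group of rank at least $4$, and every normal affine variety of the form $Z\times\CC^3$ (see Theorem~\ref{thm:large}). For ind-groups much less is needed. If $X$ has two non-trivial $\Ga$-actions with different rings of invariants, then every isomorphism of ind-groups $\Aut(X)\to\Aut(Y)$ is induced by a birational map (see Theorem~\ref{thm:ind}). This map is an isomorphism if the two varieties are normal and $\SL(2)$ acts non-trivially on $X$ (see Corollary~\ref{cor:ind}).

Our approach shares some features with Pezzini's treatment of spherical subgroups of Kac--Moody groups \cite{Pe17}. There, the information carried by an infinite-dimensional group is extracted from the action of a finite-dimensional Levi subgroup together with additional unipotent symmetries. Such a symmetry splits the variety birationally as the product of a line and a divisor \cite[Lemma~5.4]{Pe17}, and spherical roots are isolated by Luna's localization at simple roots \cite[Section~14]{Pe17}. Here $\Aut(X)$ takes the place of the Kac--Moody group, and the additional symmetries are obtained by multiplying a root vector of $G$ by its invariant functions. We show that their commutation relations remember the product of these functions. This recovers enough localizations of $X$ to determine its spherical roots and, in the case of ind-groups, the whole birational splitting.

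Multiplying a locally nilpotent vector field by its invariants is a standard construction, used for related purposes in \cite{AFKKZ13,CRX23,RvS}. The recovery of a variety from a Lie algebra of vector fields also has a long history, see \cite{Gr78,Si96}. The Lie algebra generated by the locally nilpotent fields, which we use in Section~\ref{s:ind}, was employed in \cite{LR22} for Danielewski surfaces.

Sections~\ref{s:notation} and~\ref{s:prelim} contain the tools used throughout. Sections~\ref{s:invariants}--\ref{s:roots} deal with spherical varieties, and Sections~\ref{s:three} and~\ref{s:ind} with arbitrary ones. In Section~\ref{s:examples} we discuss the hypotheses of our theorems on some examples.

\section{Notation and basic assumptions}\label{s:notation}

Varieties are irreducible and defined over $\CC$. We denote by $X$ and $Y$ two affine varieties, and we set $A=\CC[X]$ and $A'=\CC[Y]$. We identify $\Aut(X)$ with the group of $\CC$-algebra automorphisms of $A$. For $g\in\Aut(X)$ and a derivation $\xi$ we set ${}^g\xi=g\xi g^{-1}$.

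A {\em twist} of $Y$ is the variety obtained by composing the structure map $\CC\to A'$ with an automorphism of $\CC$. Twisting changes neither the group $\Aut(Y)$ nor the set of derivations of $A'$. Every subfield of $A$ lies in $\CC$, because a non-constant regular function takes some rational value. Hence a ring isomorphism between $\CC$-subalgebras of $A$ and of $A'$ becomes $\CC$-linear after twisting $Y$.

We abbreviate ``locally nilpotent derivation'' to LND, and refer to \cite[Chapter~1]{Fr17} for the following facts. Let $\delta\neq0$ be an LND of $A$. We denote its kernel by $K_\delta$, and the field of fractions of $K_\delta$ by $F_\delta$. A {\em local slice} is an element $a\in A$ with $\delta a\neq0$ and $\delta^2a=0$. Local slices exist, and for any of them $A[1/\delta a]$ is the polynomial ring in $s=a/\delta a$ over $K_\delta[1/\delta a]$. In particular
\begin{equation}\label{eq:split}
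A\subseteq F_\delta[s],\qquad \CC(X)=F_\delta(s),\qquad \delta=\partial/\partial s .
\end{equation}

Two non-zero LNDs $\delta$ and $\eta$ are {\em equivalent} if $K_\delta=K_\eta$; for this it is enough that $K_\delta\subseteq K_\eta$. The LNDs equivalent to $\delta$ are the non-zero elements of $M_\delta\,\delta$, where
\[
M_\delta=\{f\in F_\delta \;|\; f\,\delta(A)\subseteq A\}\supseteq K_\delta .
\]
In particular, equivalent LNDs commute.

The map $\delta\mapsto\exp\delta\in\Aut(X)$ is injective, and its values are the {\em unipotent} automorphisms. Two LNDs commute if and only if their exponentials do. For any derivation $\xi$ of $A$ we have ${}^{\exp\delta}\xi=\exp(\ad\delta)\xi$, where the series has finitely many non-zero terms.

In the whole paper we are given an isomorphism of abstract groups
\[
\theta\colon\Aut(X)\to\Aut(Y).
\]

\begin{theorem}[\cite{RvS}]\label{thm:unipotent}
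Any group isomorphism between the automorphism groups of two affine varieties maps unipotent automorphisms to unipotent automorphisms.
\end{theorem}

Therefore the formula $\theta(\exp\delta)=\exp\delta'$ defines a bijection $\delta\mapsto\delta'$ between the LNDs of $A$ and those of $A'$. It satisfies $({}^g\delta)'={}^{\theta(g)}\delta'$. If $\delta$ and $\eta$ commute, then so do $\delta'$ and $\eta'$, and $(\delta+\eta)'=\delta'+\eta'$.

\section{Preliminaries on unipotent automorphisms}\label{s:prelim}

Normality will enter our arguments through the following remark.

\begin{lemma}\label{lemma:normal}
Suppose that $X$ is normal, and let $\delta\neq 0$ be an LND of $A$. Let $f,u\in\CC(X)$ with $u\neq0$. If $uf^n\in M_\delta$ for all $n\geq0$, then $f\in K_\delta$.
\end{lemma}
\begin{proof}
Choose $a\in A$ with $\delta a\neq0$. Then $A[f]\subseteq(u\,\delta a)^{-1}A$, so $f$ is integral over $A$ and lies in $A$. Moreover $f=(uf)/u\in F_\delta$.
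\end{proof}

\begin{lemma}\label{lemma:equivalent}
Two non-zero LNDs $\delta$ and $\eta$ of $A$ are equivalent if and only if $\delta'$ and $\eta'$ are.
\end{lemma}
\begin{proof}
By symmetry it is enough to prove the ``only if'' part. If $g$ commutes with $\exp\delta$, then ${}^g\eta$ has kernel $K_\delta$, so it commutes with $\eta$. It follows that $\eta'$ commutes with $\delta'$, and with all its own conjugates under the centralizer of $\exp\delta'$.

Let $f\in K_{\delta'}$. Then $\eta'(f)\in K_{\delta'}$, and the conjugate of $\eta'$ by $\exp(f\delta')$ is $\eta'-\eta'(f)\delta'$. Since it commutes with $\eta'$, we obtain $(\eta')^2f=0$. The same holds for $f^2$, whence $2(\eta'f)^2=0$. So $K_{\delta'}\subseteq K_{\eta'}$.
\end{proof}

\begin{definition}
For any LND $\delta\neq0$ of $A$ we define $\lambda_\delta\colon M_\delta\to M_{\delta'}$ by
\[
(f\delta)'=\lambda_\delta(f)\,\delta'.
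\]
\end{definition}

Thanks to Lemma~\ref{lemma:equivalent}, the map $\lambda_\delta$ is well defined and bijective. It is additive, hence $\QQ$-linear, and $\lambda_\delta(1)=1$. For all $g\in\Aut(X)$ and $f\in M_\delta$ we have
\begin{equation}\label{eq:equivariance}
\lambda_{{}^g\delta}(gf)=\theta(g)\lambda_\delta(f).
\end{equation}

The next lemma is our source of multiplicativity for abstract isomorphisms.

\begin{lemma}\label{lemma:pair}
Suppose that $X$ and $Y$ are normal, and let $\delta$, $\eta$ be commuting, inequivalent, non-zero LNDs of $A$.
\begin{enumerate}
\item\label{pair:formula} For all $f\in K_\delta$ and $c\in K_\delta\cap K_\eta$ we have
\[
\lambda_\delta(\eta f)=\eta'\lambda_\delta(f),\qquad \lambda_\delta(c\,\eta f)=\lambda_\eta(c)\,\lambda_\delta(\eta f).
\]
\item\label{pair:ring} The maps $\lambda_\delta$ and $\lambda_\eta$ restrict to one and the same ring isomorphism $K_\delta\cap K_\eta\to K_{\delta'}\cap K_{\eta'}$.
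\end{enumerate}
\end{lemma}
\begin{proof}
The LND $c\eta$ commutes with $\delta$, so $(c\eta)'=\lambda_\eta(c)\eta'$ commutes with $\delta'$. We conjugate $f\delta$ by $\exp(nc\eta)$, where $n\in\ZZ$, and obtain
\[
\sum_{k\geq0}\frac{n^k}{k!}\,\lambda_\delta\big((c\eta)^kf\big)\,\delta'
=\exp\big(n\ad (c\eta)'\big)\big(\lambda_\delta(f)\delta'\big).
\]
Both sides are polynomial in $n$. Their linear terms give $\lambda_\delta(c\,\eta f)=\lambda_\eta(c)\,\eta'\lambda_\delta(f)$. This formula and its special case $c=1$ prove (\ref{pair:formula}).

The restriction of $\eta$ to $K_\delta$ is a non-zero LND, so there is $y\in K_\delta$ such that $b=\eta y$ is a non-zero element of $K_\delta\cap K_\eta$. For $c_1,c_2\in K_\delta\cap K_\eta$, part (\ref{pair:formula}) yields
\[
\lambda_\eta(c_1c_2)\lambda_\delta(b)=\lambda_\delta\big(c_1\,\eta(c_2y)\big)=\lambda_\eta(c_1)\lambda_\delta(c_2b)=\lambda_\eta(c_1)\lambda_\eta(c_2)\lambda_\delta(b).
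\]
So $\lambda_\eta$ is multiplicative on $K_\delta\cap K_\eta$, and by symmetry so is $\lambda_\delta$. Then $\lambda_\delta(c)\lambda_\delta(b)=\lambda_\delta(cb)=\lambda_\eta(c)\lambda_\delta(b)$, which shows that the two maps agree on this ring.

All powers of $\lambda_\delta(c)$ lie in $M_{\delta'}\cap M_{\eta'}$, hence $\lambda_\delta(c)\in K_{\delta'}\cap K_{\eta'}$ by Lemma~\ref{lemma:normal}. The same argument applied to $\theta^{-1}$ gives surjectivity.
\end{proof}

\begin{lemma}\label{lemma:algebraic}
Let $H\subseteq\Aut(X)$ be a connected algebraic subgroup generated by the $H$-conjugates of $\exp(\CC\delta_1),\ldots,\exp(\CC\delta_r)$, where the $\delta_i$ are non-zero LNDs. If each $\lambda_{\delta_i}$ is the identity on $\CC$, then the action of $H$ on $Y$ given by $\theta$ is algebraic.
\end{lemma}
\begin{proof}
We have $\theta(\exp t\delta_i)=\exp t\delta_i'$ for all $t\in\CC$, so each of the above conjugates acts algebraically on $Y$. Choose finitely many of them, say $H_1,\ldots,H_N$, such that $H=H_1\cdots H_N$. Then $A'$ is a union of finite-dimensional $H$-stable subspaces $V$. The graph of $H\to\mathrm{GL}(V)$ is the image of $H_1\times\cdots\times H_N$ under a morphism. So it is a constructible, hence closed, subgroup of $H\times\mathrm{GL}(V)$. Its projection onto $H$ is bijective, and therefore an isomorphism.
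\end{proof}

\section{Invariants of affine spherical varieties}\label{s:invariants}

Let $G\subseteq\Aut(X)$ be a connected reductive algebraic subgroup. We fix a maximal torus $T$ and a Borel subgroup $B\supseteq T$, with unipotent radical $U$. We denote by $S$ the set of simple roots, and by $e_\alpha$ a root vector for the root $\alpha$, regarded as an LND of $A$. The {\em weight monoid} $\Gamma$ is the set of $T$-weights of $A^U$, and $S^p$ is the set of simple roots orthogonal to $\Gamma$. Since $G$ acts faithfully, $S^p$ contains no connected component of the Dynkin diagram.

If $X$ is normal, then it is spherical if and only if the $G$-module $A$ is multiplicity free. Assume this for the rest of the section, and write $A=\bigoplus_{\mu\in\Gamma}V_\mu$, where $V_\mu$ is simple of highest weight $\mu$. A {\em tail} is a weight $\mu_1+\mu_2-\nu$ such that $V_\nu\subseteq V_{\mu_1}V_{\mu_2}$; it is a sum of simple roots. The convex cone generated by the tails is dual to the negative of the valuation cone of $X$. It is generated by a unique linearly independent set $\Sigma(X)$ of primitive elements of $\ZZ\Gamma$, the {\em spherical roots} (see \cite{Kn96,Ti11}).

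An automorphism of $X$ commuting with $G$ acts on each $V_\mu$ by a scalar $\chi(\mu)$. This identifies the centralizer $\Aut_G(X)$ of $G$ with the group of those $\chi\in\Hom(\ZZ\Gamma,\CC^\times)$ that are trivial on all tails.

We will use three known results.

\begin{theorem}[{\cite[Theorem~1.2]{Lo09}}]\label{thm:losev}
Two affine spherical $G$-varieties with the same weight monoid and the same spherical roots are equivariantly isomorphic.
\end{theorem}

The group $G$ has a split form over $\QQ$, so any twist of $X$ is again a spherical $G$-variety, with the same weight monoid and the same tails. Hence $X$ is isomorphic to all its twists.

\begin{theorem}[\cite{RvS}]\label{thm:monoid}
Suppose that the spherical $G$-variety $X$ is not a torus, and that $Y$ is normal. Then a twist of $Y$ has the structure of a spherical $G$-variety with weight monoid $\Gamma$. If $X$ is toric, then $X\cong Y$.
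\end{theorem}

The {\em support} of a spherical root is the set of simple roots occurring in it. Parts (\ref{list:support}) and (\ref{list:unique}) of the next statement can be read off the list of spherical varieties of rank one \cite[Table~1]{Wa96} (see also \cite{BL11}), and part (\ref{list:axiom}) is axiom ($\Sigma2$) of \cite{Lu01}.

\begin{proposition}\label{prop:list}
Let $\sigma\in\Sigma(X)$ have support $I$.
\begin{enumerate}
\item\label{list:support} The set $I$ is connected or of type $\mathsf A_1\times\mathsf A_1$.
\item\label{list:unique} The ray $\QQ_{>0}\sigma$ is determined by $I$ and $I\cap S^p$, independently of $X$.
\item\label{list:axiom} If $I=\{\alpha,\beta\}$ is of type $\mathsf A_1\times\mathsf A_1$, then $\sigma$ is a multiple of $\alpha+\beta$, and the coroots $\alpha^\vee$ and $\beta^\vee$ agree on $\ZZ\Gamma$.
\end{enumerate}
\end{proposition}

\section{Localization at simple roots}\label{s:loc}

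In this section $X$ and $Y$ are normal, and $X$ need not be spherical. For $I\subseteq S$ we denote by $P_I\supseteq B$ the corresponding parabolic subgroup, by $U_I$ its unipotent radical, and by $\fu_I$ the Lie algebra of $U_I$. Our goal is to recover the algebra $A^{U_I}$ from the group $\Aut(X)$.

\begin{definition}
A subset $I\subseteq S$ is {\em visible} if $I\cup S^p\neq S$ and $\dim\fu_I\geq2$.
\end{definition}

Notice that $\varnothing$ is visible as soon as $|S|\geq2$.

\begin{lemma}\label{lemma:visible}
Let $I$ be visible and let $\delta\neq 0$ be central in $\fu_I$. Then some non-zero element of $\fu_I$ is not equivalent to $\delta$.
\end{lemma}
\begin{proof}
Choose $\beta\in S\smallsetminus(I\cup S^p)$, and a root $\gamma\neq\beta$ of $\fu_I$. Let $v\in A^U$ be a non-zero vector of weight $\mu$ with $\langle\beta^\vee,\mu\rangle>0$. The function $e_{-\beta}v$ is not killed by $e_\beta$. It is killed by $e_\gamma$, because $\mu-\beta+\gamma$ is not a weight of the $G$-module generated by $v$. So $e_\beta$ and $e_\gamma$ cannot both be equivalent to $\delta$.
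\end{proof}

\begin{proposition}\label{prop:loc}
Suppose that $|S|\geq2$. After twisting $Y$, the action of $G$ on $Y$ given by $\theta$ is algebraic, and for all visible $I$ there is an isomorphism of $\CC$-algebras
\[
\lambda_I\colon A^{U_I}\to (A')^{U_I}
\]
that is equivariant under $P_I$ and under the centralizer of $G$ in $\Aut(X)$.
\end{proposition}
\begin{proof}
We let $\Aut(X)$ act on $A'$ via $\theta$. Let $\delta\neq0$ be central in $\fu_I$, and let $\eta\in\fu_I$ be non-zero and inequivalent to $\delta$. We have $A^{U_I}\subseteq K_\delta\cap K_\eta$ and $(A')^{U_I}\subseteq K_{\delta'}\cap K_{\eta'}$, and $\lambda_\delta$ is $U_I$-equivariant by (\ref{eq:equivariance}). By Lemma~\ref{lemma:pair}, the map $\lambda_\delta$ restricts to a ring isomorphism $\lambda_I\colon A^{U_I}\to(A')^{U_I}$.

We claim that $\lambda_I$ does not depend on $\delta$. Let $\delta_1$ be another non-zero central element of $\fu_I$. If it is not equivalent to $\delta$, apply Lemma~\ref{lemma:pair} to $\delta$ and $\delta_1$. Otherwise, the same lemma shows that $\lambda_\delta$ and $\lambda_{\delta_1}$ both agree with $\lambda_\eta$ on $A^{U_I}$. This proves the claim, and the equivariance of $\lambda_I$ now follows from (\ref{eq:equivariance}).

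The ideal $\fu_I$ of $\fu_\varnothing$ contains a non-zero central element of $\fu_\varnothing$, so $\lambda_I$ extends $\lambda_\varnothing$. We twist $Y$ so that $\lambda_\varnothing$ is $\CC$-linear, and then every $\lambda_I$ is $\CC$-linear.

The highest root vectors of the simple factors of $G$ are central in $\fu_\varnothing$, and the conjugates of their root subgroups generate $(G,G)$. By Lemma~\ref{lemma:algebraic} the group $(G,G)$ acts algebraically on $Y$. In particular, $A'$ is spanned by the $(G,G)$-translates of $(A')^U$. The connected center of $G$ acts algebraically on $(A')^U\cong A^U$, hence also on $A'$. This concludes the proof.
\end{proof}

\section{The spherical roots}\label{s:roots}

\begin{lemma}\label{lemma:roots}
Under the assumptions of Proposition~\ref{prop:loc}, suppose that $X$ is spherical, and twist $Y$ as in that proposition. Then $Y$ is a spherical $G$-variety with weight monoid $\Gamma$, and:
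\begin{enumerate}
\item\label{roots:span} $\Span_\QQ\Sigma(X)=\Span_\QQ\Sigma(Y)$;
\item\label{roots:visible} $\Sigma(X)\cap\Span_\QQ I=\Sigma(Y)\cap\Span_\QQ I$ for all visible $I$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first assertion holds because $\lambda_\varnothing$ is an isomorphism of $T$-modules. The map $\theta$ sends $\Aut_G(X)$ onto $\Aut_G(Y)$, and by equivariance of $\lambda_\varnothing$ these are the same subgroup of $\Hom(\ZZ\Gamma,\CC^\times)$. So the tails of $X$ and those of $Y$ generate the same subgroup of $\ZZ\Gamma$, whence (\ref{roots:span}).

The space $V_\mu^{U_I}$ is the $P_I$-module generated by $V_\mu^U$. It is also the sum of the weight spaces of $V_\mu$ with weights in $\mu-\Span_\QQ I$. Therefore, if $\mu_1+\mu_2-\nu\in\Span_\QQ I$, we have
\[
V_\nu\subseteq V_{\mu_1}V_{\mu_2}\quad\text{if and only if}\quad V_\nu^U\subseteq V_{\mu_1}^{U_I}\,V_{\mu_2}^{U_I}.
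\]
The second condition is preserved by $\lambda_I$, so $X$ and $Y$ have the same tails in $\Span_\QQ I$. These generate a face of the cone of all tails, and (\ref{roots:visible}) follows.
\end{proof}

\begin{theorem}\label{thm:spherical}
Let $X$ be an affine spherical variety that is not isomorphic to a torus, and let $Y$ be a normal affine variety. If the groups $\Aut(X)$ and $\Aut(Y)$ are isomorphic, then $X\cong Y$.
\end{theorem}
\begin{proof}
We replace the acting group by its image $G$ in $\Aut(X)$. Since $X$ is isomorphic to its twists, we are free to twist $Y$. If $S=\varnothing$ then $X$ is toric, and Theorem~\ref{thm:monoid} applies.

Suppose that $S=\{\alpha\}$. By Theorem~\ref{thm:monoid} we may assume that $Y$ is a spherical $G$-variety with weight monoid $\Gamma$. If $\Sigma(X)$ and $\Sigma(Y)$ are both non-empty, then both consist of the positive multiple of $\alpha$ that is primitive in $\ZZ\Gamma$, and we conclude by Theorem~\ref{thm:losev}.

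If instead $\Sigma(X)=\varnothing$, we claim that $X$ is toric. Indeed, in this case $\Aut_G(X)$ is the whole torus $\Hom(\ZZ\Gamma,\CC^\times)$. Choose a highest weight vector $v\in A$ with $e_{-\alpha}v\neq0$, and set $s=e_{-\alpha}v/v$. Then $e_\alpha s\in\CC^\times$, so the field $\CC(X)$ is generated by $A^U$ and $s$. Moreover $s$ is $\Aut_G(X)$-invariant and has $T$-weight $-\alpha$. Hence the torus $T\cdot\Aut_G(X)$ has an open orbit, as claimed. In the same way $Y$ is toric if $\Sigma(Y)=\varnothing$. Neither variety is a torus, since both have a non-trivial $\Ga$-action. So in both cases $X\cong Y$ by the last assertion of Theorem~\ref{thm:monoid}.

From now on $|S|\geq2$. Thanks to Lemma~\ref{lemma:roots} and Theorem~\ref{thm:losev}, it remains to show that the symmetric difference $E$ of $\Sigma(X)$ and $\Sigma(Y)$ is empty.

Suppose first that $S=\{\alpha,\beta\}$ is of type $\mathsf A_1\times\mathsf A_1$. Each element of $\Sigma(X)\cup\Sigma(Y)$ is a multiple of $\alpha$, of $\beta$, or of $\alpha+\beta$. If the last case occurs, then $\ZZ\Gamma$ contains no non-zero multiple of $\alpha$ or of $\beta$, by Proposition~\ref{prop:list}(\ref{list:axiom}). So $\Sigma(X)\cup\Sigma(Y)$ is linearly independent, and $E=\varnothing$ by Lemma~\ref{lemma:roots}(\ref{roots:span}).

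Suppose now that $S$ is of any other type, and let $\sigma\in E$ have support $I$. We claim that $I=S$, or $I=S\smallsetminus\{\beta\}$ for an isolated node $\beta$ of the Dynkin diagram. Assume that $I\neq S$. If some $\beta\notin I$ is adjacent to $I$, then $\langle\beta^\vee,\sigma\rangle<0$, so $\beta\notin S^p$. Otherwise $S\smallsetminus I$ is a union of connected components, so it is not contained in $S^p$. In both cases $I\cup S^p\neq S$. But $I$ is not visible, by Lemma~\ref{lemma:roots}(\ref{roots:visible}). Hence $\dim\fu_I=1$, which proves the claim.

Suppose that $E$ contains two different elements $\sigma$ and $\tau$. Their supports are different by Proposition~\ref{prop:list}(\ref{list:unique}). Then $S$ has an isolated node, and by Proposition~\ref{prop:list}(\ref{list:support}) neither support is equal to $S$. So the supports of $\sigma$ and $\tau$ are $S\smallsetminus\{\beta\}$ and $S\smallsetminus\{\gamma\}$, for two different isolated nodes $\beta$ and $\gamma$. Applying Proposition~\ref{prop:list}(\ref{list:support}) again, we find that $S=\{\alpha,\beta,\gamma\}$ consists of three isolated nodes. By Proposition~\ref{prop:list}(\ref{list:axiom}), the coroots $\alpha^\vee$ and $\gamma^\vee$ agree on $\ZZ\Gamma$, and $\tau\in\ZZ\Gamma$ is a multiple of $\alpha+\beta$. This is a contradiction.

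Thus $|E|\leq1$. On the other hand $\Sigma(X)$ and $\Sigma(Y)$ are bases of the same vector space, so $|E|$ is even. Therefore $E=\varnothing$.
\end{proof}

\section{Three commuting symmetries}\label{s:three}

In this section $X$ and $Y$ are normal. With three commuting LNDs at our disposal, the isomorphisms of Lemma~\ref{lemma:pair} can be glued together.

\begin{proposition}\label{prop:triple}
Let $\delta_1,\delta_2,\delta_3$ be commuting LNDs of $A$, linearly independent over $\CC(X)$. After twisting $Y$, each $\lambda_{\delta_i}$ is the identity on $\CC$, and there is a $\CC$-linear field isomorphism $\psi\colon\CC(X)\to\CC(Y)$ such that:
\begin{enumerate}
\item\label{triple:kernel} $\psi(K_{\delta_i})=K_{\delta_i'}$ for all $i$;
\item\label{triple:equivariant} $\psi\circ g=\theta(g)\circ\psi$ for all $g\in\Aut(X)$ commuting with $\delta_1$ and $\delta_2$.
\end{enumerate}
\end{proposition}
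\begin{proof}
Write $\lambda_i$ and $K_i$ for $\lambda_{\delta_i}$ and $K_{\delta_i}$, set $K_{ij}=K_i\cap K_j$ and $K=K_1\cap K_2\cap K_3$, and use primes for the corresponding subrings of $A'$. Throughout the proof $\{i,j,k\}=\{1,2,3\}$.

By Lemma~\ref{lemma:pair}, the maps $\lambda_j$ and $\lambda_k$ restrict to the same ring isomorphism $K_{jk}\to K'_{jk}$, which intertwines $\delta_i$ and $\delta_i'$. These three isomorphisms agree on $K$ and map it onto $K'$. We twist $Y$ so that they are $\CC$-linear.

The ring $K_{jk}$ has transcendence degree $\dim X-2$, so any derivation that kills it is a combination of $\delta_j$ and $\delta_k$ over $\CC(X)$. Hence $\delta_i$ is non-zero on $K_{jk}$, and has a local slice $x_i\in K_{jk}$. Set $b=\prod_i\delta_ix_i\in K$. Then $A[1/b]$ is the polynomial ring $K[1/b][x_1,x_2,x_3]$, and
\[
K_{jk}[1/b]=K[1/b][x_i],\qquad K_k[1/b]=K[1/b][x_i,x_j].
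\]
The images of $x_1,x_2,x_3$ have the same properties in $A'$. So our three isomorphisms extend to a field isomorphism $\psi\colon\CC(X)\to\CC(Y)$.

We claim that
\begin{equation}\label{eq:image}
\lambda_k=\psi\quad\text{on }\delta_i(K_k).
\end{equation}
Let $f\in K_k$, and write $b^Nf=\sum_rc_ru_r$ with $c_r\in K_{ik}$ and $u_r\in K_{jk}$. Notice that $\delta_iu_r\in K_{jk}$. By Lemma~\ref{lemma:pair}(\ref{pair:formula}),
\[
\psi(b^N)\lambda_k(\delta_if)=\lambda_k(b^N\delta_if)=\sum_r\lambda_k(c_r\,\delta_iu_r)=\sum_r\psi(c_r)\psi(\delta_iu_r)=\psi(b^N\delta_if),
\]
which proves the claim.

Let $f\in K_k$. If $\delta_if=0$, then $\psi(f)\in K'_{ik}$. Otherwise we apply (\ref{eq:image}) to $\delta_i(f^{n+1})$, and find that $\psi(\delta_if)\psi(f)^n\in M_{\delta_k'}$ for all $n\geq 0$. Then $\psi(f)\in K_k'$ by Lemma~\ref{lemma:normal}. The same construction applied to $\theta^{-1}$ produces $\psi^{-1}$, so (\ref{triple:kernel}) follows.

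Finally, let $g$ be as in (\ref{triple:equivariant}). It preserves $\delta_1(K_2)$ and $\delta_2(K_1)$, and on these sets $\psi\circ g=\theta(g)\circ\psi$ by (\ref{eq:image}) and (\ref{eq:equivariance}). The identity $2f\,\delta_if=\delta_i(f^2)$ shows that the field they generate contains $K_2\smallsetminus K_1$ and $K_1\smallsetminus K_2$. It then contains $K_1$ and $K_2$, so it is equal to $\CC(X)$.
\end{proof}

\begin{theorem}\label{thm:large}
Let $X$ and $Y$ be normal affine varieties such that the groups $\Aut(X)$ and $\Aut(Y)$ are isomorphic. Then $X$ is isomorphic to a twist of $Y$ in each of the following cases:
\begin{enumerate}
\item\label{large:sl2} $\SL(2)\times\Ga^2$ acts on $X$, the first factor acts non-trivially, and the second has an orbit of dimension $2$;
\item\label{large:rank} a connected semisimple group of rank at least $4$ acts faithfully on $X$;
\item\label{large:cylinder} $X\cong Z\times\CC^3$ for some variety $Z$.
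\end{enumerate}
\end{theorem}
\begin{proof}
In case (\ref{large:sl2}), let $\delta_1,\delta_2$ generate the action of $\Ga^2$ and let $\delta_3$ be a root vector of $\SL(2)$. We keep the notation of the previous proof, and check that $\delta_3$ is non-zero on $K_{12}$. If not, then $\SL(2)$ acts trivially on $K_{12}$. Let $x_1\in K_2$ and $x_2\in K_1$ be local slices of $\delta_1$ and $\delta_2$. The maps $g\mapsto gx_i-x_i$ are homomorphisms from $\SL(2)$ to the additive group of $K_{12}$, so they vanish. But $K_{12}$, $x_1$ and $x_2$ generate $\CC(X)$, so $\SL(2)$ acts trivially on $X$: a contradiction.

Hence $\delta_1,\delta_2,\delta_3$ are linearly independent over $\CC(X)$, and Proposition~\ref{prop:triple} applies. The isomorphism $\psi$ is $\SL(2)$-equivariant, and $\SL(2)$ acts algebraically on $Y$ by Lemma~\ref{lemma:algebraic}. The algebras $A$ and $A'$ are spanned by the $\SL(2)$-translates of $K_{\delta_3}$ and of $K_{\delta_3'}$, so $\psi(A)=A'$.

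In case (\ref{large:rank}), choose a node $\alpha$ of the Dynkin diagram having at most one neighbor, and two other nodes not adjacent to $\alpha$. The latter define a semisimple subgroup of rank $2$, which commutes with the image of $\SL(2)$ attached to $\alpha$. Lemma~\ref{lemma:visible}, applied to this subgroup and to $I=\varnothing$, provides two commuting inequivalent LNDs in its Lie algebra. So we are in case (\ref{large:sl2}).

In case (\ref{large:cylinder}), apply Proposition~\ref{prop:triple} to $\delta_i=\partial/\partial x_i$, where $x_1,x_2,x_3$ are the coordinates of $\CC^3$. Since $x_1\in K_{23}$, we have $\psi(x_1)\in A'$ and $\delta_1'\psi(x_1)=1$. Therefore $A'=K_{\delta_1'}[\psi(x_1)]=\psi(A)$.
\end{proof}

\section{Isomorphisms of ind-groups}\label{s:ind}

In this section $\theta$ is an isomorphism of ind-groups, and $X$ and $Y$ need not be normal. We assume that $A$ has two inequivalent non-zero LNDs. By Lemma~\ref{lemma:equivalent} the same holds for $A'$.

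The Lie algebra of $\Aut(X)$ embeds into the Lie algebra of derivations of $A$, and homomorphisms of ind-groups induce homomorphisms of Lie algebras (see \cite[Section~7]{FK18}). Denote by $\fL(X)$ the Lie algebra generated by the LNDs of $A$. We have $\theta(\exp t\delta)=\exp t\delta'$ for all $t\in\CC$, and the differential of $\theta$ extends $\delta\mapsto\delta'$ to an isomorphism of complex Lie algebras $\fL(X)\to\fL(Y)$. We denote it by $\xi\mapsto\xi'$.

\begin{lemma}\label{lemma:field}
For any LND $\delta\neq0$ of $A$, the map $\lambda_\delta$ extends to a $\CC$-linear field isomorphism $F_\delta\to F_{\delta'}$.
\end{lemma}
\begin{proof}
For $c,f\in F_\delta$ and any derivation $\xi$, a direct computation gives
\[
[c\delta,[f\delta,\xi]]=cf\,[\delta,[\delta,\xi]]-\delta\big(\xi(cf)\big)\,\delta .
\]
The right hand side depends only on the product $cf$, so $[c\delta,[f\delta,\xi]]=[cf\delta,[\delta,\xi]]$. Take $c\in K_\delta$, $f\in M_\delta$ and $\xi\in\fL(X)$. We transport the last equality to $\fL(Y)$ and evaluate it on an element $k\in K_{\delta'}$, obtaining
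\[
\big(\lambda_\delta(c)\lambda_\delta(f)-\lambda_\delta(cf)\big)\,(\delta')^2(\xi'k)=0.
\]
Let $\eta'$ be a non-zero LND of $A'$ inequivalent to $\delta'$, and choose $k\in K_{\delta'}\smallsetminus K_{\eta'}$ and $w\in K_{\eta'}\smallsetminus K_{\delta'}$. For $\xi'=w^2\eta'$, the function $\xi'k$ has degree at least $2$ in the splitting (\ref{eq:split}) of $\delta'$. Hence $\lambda_\delta(cf)=\lambda_\delta(c)\lambda_\delta(f)$.

So $\lambda_\delta$ is the restriction of a field homomorphism $F_\delta\to F_{\delta'}$. It is surjective because its image contains $M_{\delta'}$.
\end{proof}

We now extend this isomorphism from the base of the splitting (\ref{eq:split}) to the whole variety.

\begin{lemma}\label{lemma:splitting}
Let $\delta$ and $\eta_0$ be non-zero LNDs of $A$, and let $h\in K_\delta\smallsetminus K_{\eta_0}$. There is a $\CC$-linear field isomorphism $\psi\colon\CC(X)\to\CC(Y)$ such that
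\[
\psi(\xi h)=\xi'(\psi h)\qquad\text{for all }\xi\in\fL(X).
\]
\end{lemma}
\begin{proof}
We identify $F_\delta$ and $F_{\delta'}$ via Lemma~\ref{lemma:field}, and denote this field by $F$. Then $A\subseteq F[s]$ and $A'\subseteq F[s']$ as in (\ref{eq:split}). We write $\partial$ for both $\partial/\partial s$ and $\partial/\partial s'$, and consider the complex vector space
\[
R=\{(\xi h,\xi'h)\;|\;\xi\in\fL(X)\}\subseteq F[s]\times F[s'].
\]

We begin with three properties of $R$. Set $p=\xi h$. For $c\in K_\delta$ we have $[c\delta,\xi]h=c\,\partial p$. Next, consider
\[
Q(\xi)=\big[[\delta,\xi],[h\delta,\xi]\big]\in\fL(X).
\]
From $[h\delta,\xi]=h[\delta,\xi]-p\delta$ we deduce that $Q(\xi)=0$ if $p=0$, and that in general
\[
Q(\xi)h=(\partial p)^2+p\,\partial^2p=\tfrac12\partial^2(p^2).
\]
The same formulae hold on $Y$, and $Q(\xi)'=Q(\xi')$. Using polarization for the second item, we obtain:
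\begin{itemize}
\item[(a)] $c\,\partial u\in R$ for all $u\in R$ and $c\in K_\delta$;
\item[(b)] $\partial^2(uv)\in R$ for all $u,v\in R$, where the product is taken componentwise;
\item[(c)] if one component of an element of $R$ is zero, then the other lies in $F$.
\end{itemize}

The first components of the elements of $R$ have unbounded degree: take $\xi=w^n\eta_0$ with $w\in K_{\eta_0}\smallsetminus K_\delta$. For $n\geq1$, property (c) gives $(w^n\eta_0)'h\neq0$, whence $\eta_0'h\neq0$. So, in the same way, the second components have unbounded degree.

Suppose that $(0,p')\in R$, so $p'\in F$. Choose $(q,q')\in R$ with $\deg q'\geq3$. Then $(0,p'\partial^2q')\in R$ by (b), and (c) forces $p'=0$. Therefore $R$ is the graph of a $\CC$-linear map $\Theta\colon V\to F[s']$, where $V$ is a subspace of $F[s]$.

Let $V_1$ be the $K_\delta$-module generated by $\partial V$. By (a), it is contained in $V$ and stable under $\partial$, and the restriction of $\Theta$ to $V_1$ is $K_\delta$-linear and commutes with $\partial$. Degrees are unbounded on $V_1$, so $V_1$ spans $F[s]$ over $F$. Hence $\Theta|_{V_1}$ extends to an $F$-linear map $\psi\colon F[s]\to F[s']$ commuting with $\partial$. We have $\psi\partial=\partial\Theta$ on $V$, so $\psi\neq0$, and (b) yields
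\begin{equation}\label{eq:cube}
\partial^3\psi(uv)=\partial^3\big(\Theta(u)\Theta(v)\big)\qquad\text{for all }u,v\in V.
\end{equation}
Restricting to $V_1$ and extending $F$-bilinearly, we obtain
\begin{equation}\label{eq:square}
\partial^3\big(\psi(s^{2n})-\psi(s^n)^2\big)=0\qquad\text{for all }n\geq 0.
\end{equation}

Since $\psi$ commutes with $\partial$, there are $\kappa_0,\kappa_1,\ldots\in F$ such that
\[
\psi(s^n)=\sum_{j=0}^n\binom nj\kappa_j\,(s')^{n-j}\qquad\text{for all }n\geq 0.
\]
Comparing degrees and leading coefficients in (\ref{eq:square}) for large $n$, we find first $\kappa_0\neq0$, and then $\kappa_0=1$. After replacing $s'$ by $s'+\kappa_1$, we may assume that $\kappa_1=0$. If $j\geq2$ were minimal with $\kappa_j\neq0$, then (\ref{eq:square}) would give $\binom{2n}j=2\binom nj$ for all large $n$, which is false. So $\psi$ is the isomorphism of $F$-algebras sending $s$ to $s'$, and it extends to the fields of fractions.

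It remains to show that $\Theta=\psi$ on the whole of $V$. For $u\in V$, the difference $\Theta(u)-\psi(u)$ is killed by $\partial$. Choose $v\in V_1$ of degree at least $3$. Then (\ref{eq:cube}) reads $(\Theta(u)-\psi(u))\,\partial^3\psi(v)=0$, and the lemma follows.
\end{proof}

\begin{theorem}\label{thm:ind}
Let $X$ and $Y$ be affine varieties, and suppose that $X$ has two non-trivial $\Ga$-actions with different rings of invariants. For any isomorphism of ind-groups $\theta\colon\Aut(X)\to\Aut(Y)$ there is a $\CC$-linear field isomorphism $\psi\colon\CC(X)\to\CC(Y)$ such that $\theta(g)=\psi g\psi^{-1}$ for all $g\in\Aut(X)$. If $X$ and $Y$ are normal, then moreover $\psi(K_\eta)=K_{\eta'}$ for all LNDs $\eta\neq0$.
\end{theorem}
\begin{proof}
Choose $\delta$, $\eta_0$, $h$ and $\psi$ as in Lemma~\ref{lemma:splitting}. We claim that $\psi(f)=\lambda_\eta(f)$ for all LNDs $\eta\neq0$ and all $f\in K_\eta$. If $\eta h\neq0$, this follows from
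\[
\psi(f)\psi(\eta h)=(f\eta)'(\psi h)=\lambda_\eta(f)\,\eta'(\psi h)=\lambda_\eta(f)\psi(\eta h).
\]
Suppose that $\eta h=0$, so $\eta$ is not equivalent to $\eta_0$. For $w\in K_{\eta_0}$ we have
\[
[w\eta_0,\eta]h=w\,[\eta_0,\eta]h-\eta(w)\,\eta_0h .
\]
If this vanishes for $w=1$, then it is non-zero for any $w\notin K_\eta$. So there is an LND $\zeta$ with $[\zeta,\eta]h\neq0$. For all but finitely many $t\in\CC$, the conjugate of $\eta$ by $\exp t\zeta$ does not kill $h$. The first case and (\ref{eq:equivariance}) then give
\[
\psi\big(\exp(t\zeta)f\big)=\exp(t\zeta')\lambda_\eta(f).
\]
Write $\lambda_\eta(f)$ as a quotient of two elements of $A'$ and clear the denominator. The result is a polynomial identity in $t$, so it also holds for $t=0$. This proves the claim.

By the claim and (\ref{eq:equivariance}), we have $\psi\circ g=\theta(g)\circ\psi$ on the subalgebra of $A$ generated by all the kernels $K_\eta$. This subalgebra is stable under $\Aut(X)$, hence under $\delta$, and it contains $K_\delta$ strictly. So it contains a local slice of $\delta$, and its field of fractions is $\CC(X)$. The first assertion follows.

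Finally, if $f\in K_\eta$ then all powers of $\psi(f)$ lie in $M_{\eta'}$. If $f'\in K_{\eta'}$ then all powers of $\psi^{-1}(f')$ lie in $M_\eta$, because $\psi$ agrees with $\lambda_\eta$ on $M_\eta$ by Lemma~\ref{lemma:field}. The last assertion follows from Lemma~\ref{lemma:normal}.
\end{proof}

Recall that an affine variety is {\em flexible} if its tangent space at each smooth point is spanned by LNDs. If its dimension is at least $2$, its automorphism group is then transitive on the smooth locus \cite[Theorem~0.1]{AFKKZ13}.

\begin{corollary}\label{cor:ind}
Let $X$ and $Y$ be normal affine varieties. Suppose that $\SL(2)$ acts non-trivially on $X$, or that $X$ and $Y$ are both flexible of dimension at least $2$. Then every isomorphism of ind-groups $\Aut(X)\to\Aut(Y)$ is induced by an isomorphism $X\cong Y$. In particular, all automorphisms of the ind-group $\Aut(X)$ are inner.
\end{corollary}
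\begin{proof}
In the first case, two opposite root vectors $e$ and $e_-$ of $\SL(2)$ do not commute, so they are inequivalent and Theorem~\ref{thm:ind} applies. The group $\SL(2)$ acts algebraically on $Y$ via $\theta$. The algebras $A$ and $A'$ are spanned by the translates of $K_e$ and of $K_{e'}$, whence $\psi(A)=A'$.

In the second case Theorem~\ref{thm:ind} applies too, because equivalent LNDs are proportional over $\CC(X)$. The birational map corresponding to $\psi$ is equivariant, so it identifies the open orbits of the two automorphism groups. These are the smooth loci, and $\psi(A)=A'$ by normality.
\end{proof}

\section{Examples}\label{s:examples}

\begin{example}
Let $G=\SL(n)$ with $n\geq3$, and for $c\in\{0,1\}$ let $X_c\subset\CC^n\oplus(\CC^n)^*$ be the quadric $\langle x,y\rangle=c$. Both quadrics are spherical, with weight monoid generated by the first and the last fundamental weight. So Theorem~\ref{thm:monoid} does not distinguish them. The cone $X_0$ has no spherical root, and the only spherical root of $X_1$ is the sum of all simple roots. Its support is not visible, and this root is detected by part (\ref{roots:span}) of Lemma~\ref{lemma:roots}.
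\end{example}

\begin{example}
Let $C$ be the complement of a point in a smooth projective curve without non-trivial automorphisms. Then $C$ has only constant units and receives no non-constant map from a rational variety. It follows that $\Aut(C\times\CC)=\CC[C]\rtimes\CC^\times$, and this ind-group does not depend on $C$ up to isomorphism. So a single $\Ga$-action is not enough in Theorem~\ref{thm:ind}. Similarly, a torus $T$ has the same automorphism group as $T\times C$, which is the known reason for excluding tori in Theorem~\ref{thm:spherical}.
\end{example}

\begin{example}
Normality of $Y$ cannot be dropped in Theorem~\ref{thm:spherical} or in Corollary~\ref{cor:ind}: by \cite{Re22}, the quotient of $\CC^n$, for $n\geq2$, by a non-trivial finite group of scalars shares its automorphism ind-group with some non-normal varieties. Also, Theorem~\ref{thm:ind} does not extend to abstract isomorphisms, since there are non-isomorphic smooth Danielewski surfaces, which are flexible, whose automorphism groups are abstractly isomorphic \cite{LR22}. We do not know whether the abstract group $\Aut(X)$ determines, up to twists, every normal affine variety with a non-trivial action of $\SL(2)$.
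\end{example}

\end{document}
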